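# Integrable Anisotropic Superexchange Rings, Frustration and the Rigidity of the $GL_{pq}(2)$ Twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all spin rings with bilinear nearest-neighbour exchange of rank at least two that have a local conserved charge of range three or more. The spins, the exchange tensors and the on-site terms are otherwise arbitrary and may vary from site to site. Such a charge exists exactly when every spin is 1/2 and the ring is, up to on-site rotations, either a uniform twisted XYZ chain in a field that respects its symmetries, or an inhomogeneous XY chain in a normal field. Among $q$-deformed Moriya rings, the $GL_{pq}(2)$ chain of Grillo and Montani is therefore the only integrable one, whatever the pattern of Moriya vectors. We also show that its frustration can be read from the spectrum.

---

Dzyaloshinskii [1] traced the small net moment of certain antiferromagnets to an antisymmetric coupling between spins. Moriya [2] derived this coupling from superexchange in the presence of spin-orbit interaction. For one Kramers doublet per ion, the bond Hamiltonian is, up to a constant, the case $\Delta_r=1$ of

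$$
h_r=\kappa_r\Big\{\cos2\theta_r\,\mathbf S_r\cdot\mathbf S_{r+1}+(\Delta_r-\cos2\theta_r)(\mathbf d_r\cdot\mathbf S_r)(\mathbf d_r\cdot\mathbf S_{r+1})+\sin2\theta_r\,\mathbf d_r\cdot(\mathbf S_r\times\mathbf S_{r+1})\Big\}.\tag{1}
$$

Here $\kappa_r=4t_r^2/U>0$, and the unit vector $\mathbf d_r$ is the direction of the Moriya vector.

Kaplan [3] and Shekhtman, Entin-Wohlman and Aharony [4] observed that Moriya's bond is an isotropic one with one spin rotated. The rotation, $O_r$, is through $-2\theta_r$ about $\mathbf d_r$. A lattice is *frustrated* when the product of these rotations around some loop is not the identity. For chains with a common axis, such rotations lead to the XXZ model with a twisted boundary [5,6].

Grillo and Montani [7] introduced the deformation $\Delta=(q+q^{-1})/2$, with $p=e^{2i\theta}$. They obtained the homogeneous ring from the $R$-matrix of $GL_{pq}(2)$ and identified the rotation with a cocycle twist of $GL_q(2)$. They also built integrable rings with varying $\theta_r$ and, for $q=1$, varying $\mathbf d_r$. All these results give sufficient conditions for integrability.

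Converse statements are more recent. Shiraishi [8] proved that the XYZ chain in a field has no higher local charges. Yamaguchi, Chiba and Shiraishi [9] classified the translation-invariant spin-1/2 chains with a *symmetric* exchange tensor, which excludes the Dzyaloshinskii–Moriya term. Some uniform spin-1 chains are treated in [10]. The classification of regular $R$-matrices in [11] and the criterion for Yang–Baxter integrability in [12] also assume translation invariance.

The closest work is Hokkyo's [13]. Without assuming translation invariance, he showed that a higher charge requires a three-site equation to be solvable. He needs two hypotheses: no traceless one-site operator commutes with a bond containing that site, and the exchange is, up to a factor, the only sum of two-site terms whose commutator with the Hamiltonian has range at most two. His applications include the XXZ chain in a non-uniform longitudinal field and the spin-$S$ XYZ model. The second hypothesis fails for rings of XY type.

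Our purpose is to settle the question for every ring without Ising-type bonds. We derive a four-site equation that does not need the second hypothesis, and we solve it with no assumption of homogeneity or symmetry. Take $N\ge8$ sites with spins $s_r\ge1/2$ and

$$
H=\sum_{r=1}^N(h_r+f_r),\qquad h_r=\mathbf S_r\cdot J_r\mathbf S_{r+1},\tag{2}
$$

where $J_r$ is a $3\times3$ matrix and $f_r$ is any traceless operator on site $r$.

For an interval $I$, let $\mathcal B_I$ be the span of the product operators that are the identity outside $I$ and traceless on its end sites. Let $\mathcal B_l$ be the direct sum of these spaces over intervals of $l$ sites. A *charge of range $k$* is an operator that commutes with $H$ and equals a scalar plus $Q_1+\dots+Q_k$, with $Q_l\in\mathcal B_l$ and $Q_k\neq0$. We write $\hat x$ for the matrix of $y\mapsto x\times y$. Our result is the following.

> *Let $H$ be Hermitian, with every $J_r$ of rank at least two. Then $H$ has a charge of some range $3\le k\le N/2$ if and only if all spins are 1/2, so that $f_r=b_r\cdot\mathbf S_r$, and one of the following holds.*
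>
> *(A) For all $r$:* $\ \det J_{r-1}=\det J_r\ne0,\quad J_{r-1}^TJ_{r-1}=J_rJ_r^T,\quad \hat b_rJ_r=J_r\hat b_{r+1}.$
>
> *(B) For all $r$ there is a unit vector $n_r$ with* $\ J_{r-1}n_r=J_r^Tn_r=0$ *and* $b_r\parallel n_r$.
>
> *In case (A) there is exactly one charge of each range $3\le k\le N/2$, up to a factor and to charges of lower range. In case (B) there is a charge of every even range up to $N/2$.*
>
> *If instead the $J_r$ are complex and invertible and the $f_r$ are arbitrary, a charge with $3\le k\le N/2$ exists if and only if all spins are 1/2 and (A) holds.*

Thus a single spin $s_r\ge1$ anywhere on the ring removes all higher charges, and no single-ion term can restore them.

We begin with necessity, examining the longest terms of the commutator as in [8]. From now on $[A,B]$ means $-i(AB-BA)$, so that $[x\cdot\mathbf S,y\cdot\mathbf S]=(x\times y)\cdot\mathbf S$. With $A\circ C=(AC+CA)/2$,

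$$
[A\otimes B,C\otimes D]=(A\circ C)\otimes[B,D]+[A,C]\otimes(B\circ D).\tag{3}
$$

For $X\in\mathcal B_{[r,r']}$ define the left and right extensions

$$
LX=[h_{r-1},X],\qquad RX=[h_{r'},X],\qquad \partial=L+R.
$$

Each extension acts on one end factor of $X$, makes it a factor on two sites, and is traceless on both. Each is injective, because a one-site operator commuting with two independent real spin components, or with all three, is a scalar. On $\mathcal B_l$ with $l\ge2$ they commute. Let $EX$ be the $\mathcal B_{[r,r']}$ component of the commutator with the terms of $H$ inside $[r,r']$. Then $[H,X]$ equals $\partial X+EX$ plus shorter terms.

Let $Q$ be a charge of range $3\le k\le N/2$, taken Hermitian when $H$ is. The components of $[H,Q]=0$ on $k+1$ and $k$ sites give

$$
\partial Q_k=0,\qquad EQ_k+\partial Q_{k-1}=0.\tag{4}
$$

These components are unambiguous on the ring. Two intervals of at most $N/2+1$ sites can share only an operator supported on two antipodal sites, and $\partial Q_k$ contains no such term.

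We shall repeatedly use a cancellation rule:

$$
X,X'\in\mathcal B_l,\ \ l\ge3,\ \ LX=\partial X'\quad\Longrightarrow\quad X'=LV,\ \ X=\partial V\ \text{ for some }V\in\mathcal B_{l-1}.\tag{5}
$$

To prove it, write the hypothesis as $L(X-X')=RX'$ on an interval $[r,r']$ of $l+1$ sites. The maps $L$ and $R$ act on the distinct tensor factors $r+1$ and $r'-1$, so the intersection of their images is the image of $LR$. Both sides therefore equal $LRV$ with $V\in\mathcal B_{[r+1,r'-1]}$. Injectivity gives $X'=LV$ and $X-X'=RV$, which is (5).

Applying (5) with $X=0$ to the first equation in (4), we obtain

$$
Q_k=\Theta_k,\qquad \Theta_l:=L^{l-2}K,\qquad 0\ne K\in\mathcal B_2,\qquad \partial K=0.
$$

This recovers Theorem 2 of [13]. Since $LK=-RK$, any factor $L$ in $\Theta_l$ may be replaced by $-R$. We write $\Theta_I$ for the component on the interval $I$.

Next we solve $\partial K=0$, that is, $[h_{j-1},K_j]=[K_{j-1},h_j]$. Let $P_j^-$ and $P_j^+$ be the ranges of $J_{j-1}^T$ and $J_j$. Comparing the factors on the outer sites and using injectivity shows that $K_j=\mathbf S_j\cdot\mathsf K_j\mathbf S_{j+1}$ with $\mathsf K_j\in P_j^+\otimes P_{j+1}^-$. Hence $\mathsf K_{j-1}^T=\alpha J_{j-1}^T$ and $\mathsf K_j=\beta J_j$, for linear maps $\alpha$ of $P_j^-$ and $\beta$ of $P_j^+$. The equation at site $j$ becomes

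$$
x\times\beta y=\alpha x\times y\qquad(x\in P_j^-,\ y\in P_j^+).\tag{6}
$$

If one of $\alpha,\beta$ is a scalar, (6) forces the other to be the same scalar. Therefore $K_j=\lambda h_j$ on one bond implies $K=\lambda h$ on all bonds, where $h=\sum_r h_r$. In particular, no $K_j$ vanishes.

Call site $j$ *planar* if $P_j^-$ and $P_j^+$ are the same plane $P_j$, with unit normal $n_j$. Call the ring planar if all its sites are. At a non-planar site, up to reflection, either $P_j^+$ is the whole space or $P_j^\pm$ are distinct real planes. The scalar product of (6) with $x$ gives $y\cdot(x\times\alpha x)=0$. In both cases this forces $x\times\alpha x=0$; in the second case, because $x\times\alpha x$ is normal to $P_j^-$. So $\alpha$ is a scalar. Hence *on a non-planar ring we may normalize $K=h$*. On a planar ring we keep $K$ general.

We now reduce the second equation in (4) to four sites. On $\mathcal B_3$, let $F_1,F_2,F_3$ be the commutators with the on-site terms at the three sites of the interval. Let $D_1,D_2$ be the commutators with its two bonds, projected back to $\mathcal B_3$. On $\mathcal B_4$, let $M$ be the commutator with the middle bond.

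The commutator with a term of $H$ commutes with every extension acting outside the support of that term. So the contributions to $E\Theta_k$ are:

- $L^a(-R)^bF_2\Theta_3$ with $a+b=k-3$, from the $k-2$ interior sites;
- $L^a(-R)^bM\Theta_4$ with $a+b=k-4$, from the $k-3$ interior bonds;
- $(-R)^{k-3}(D_1+F_1)\Theta_3$ and $L^{k-3}(D_2+F_3)\Theta_3$, from the two ends.

Modulo the image of $\partial$ we may replace $-R$ by $L$. Cancelling factors of $L$ by (5), or applying one $L$ if $k=3$, we find $V\in\mathcal B_3$ with

$$
(k-3)M\Theta_4+LY=\partial V,\qquad Y=\big(D_1+D_2+F_1+(k-2)F_2+F_3\big)\Theta_3 .\tag{7}
$$

The first consequence of (7) is that *every spin is 1/2*. Suppose $s_j\ge1$, and let $\tau$ project onto the rank-two tensor operators at site $j$. It commutes with $L$ and $R$. It annihilates the $\Theta_l$, which carry a vector operator on each site.

On the interval $[j,j+3]$, all terms of (7) except $RV$ carry a vector operator at $j$. Hence $\tau V_{[j,j+2]}=0$. On $[j-1,j+2]$, the only on-site term surviving $\tau$ is $L\tau[f_j,\Theta_{[j,j+2]}]=-LR\tau[f_j,K_j]$. Therefore

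$$
(k-3)\,\tau[h_j,\Theta_{[j-1,j+2]}]+L\,\tau[h_j,\Theta_{[j,j+2]}]\ \in\ \operatorname{Im}R.\tag{8}
$$

To *contract* a site with a vector $w$ is to take the partial trace against $w\cdot\mathbf S$, normalized so that $S^a\mapsto w_a$. Contract sites $j-1$ and $j+2$ with arbitrary $u$ and $v$, and put $x=J_{j-1}^Tu$ and $y=J_{j+1}v$. Then contract site $j+1$ with $y$. This annihilates $\operatorname{Im}R$, since $\operatorname{tr}(y\cdot\mathbf S\,[y\cdot\mathbf S,A])=0$ for every $A$.

We have $\Theta_{[j,j+2]}=[K_j,h_{j+1}]$ and $y\cdot(e_a\times(e_b\times y))=-\Pi_{ab}$, where $\Pi=(y\cdot y)1-yy^T$. By (3), the contraction of $\tau[h_j,\Theta_{[j,j+2]}]$ is therefore $-\tau(\mathbf S_j\cdot T\mathbf S_j)$, with

$$
T=J_j\,\Pi\,\mathsf K_j^T .
$$

The factor $L$ in the second term of (8) turns $T$ into $\hat xT-T\hat x$. In the first term $\mathsf K_j$ is replaced by $\hat x\mathsf K_j$, which turns $T$ into $-T\hat x$. For $s_j\ge1$, the operator $\tau(\mathbf S\cdot T\mathbf S)$ determines the traceless symmetric part of $T$. So

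$$
\text{the traceless symmetric part of }\ \hat xT-(k-2)T\hat x\ \text{ vanishes}\tag{9}
$$

for all $x\in P_j^-$ and $y\in P_{j+1}^+$.

On a non-planar ring $T=J_j\Pi J_j^T$ is symmetric, and (9) reads $(k-1)(\hat xT-T\hat x)=0$. Then $T$ commutes with all rotations and is a scalar. Choose $y\cdot y\ne0$, so that $\Pi$ has rank two; then $T=0$. This is impossible for invertible $J_j$. For real $J_j$ and $y$ it gives $J_j\Pi=0$, so $J_j$ has rank at most one, again a contradiction.

On a planar ring, take an orthonormal basis $y,w$ of $P_{j+1}$. Then $T=\xi\eta^T$, where $\xi=J_jw\neq0$ and $\eta=\mathsf K_jw$ lie in $P_j$. With $\omega(x,\xi)=n_j\cdot(x\times\xi)$, condition (9) becomes

$$
\omega(x,\xi)\,\eta+(k-2)\,\omega(x,\eta)\,\xi=0\qquad(x\in P_j).
$$

Taking $x=\xi$ gives $\eta=\mu\xi$, and then $(k-1)\mu=0$. As $w$ is arbitrary, $K_j=0$, a contradiction.

So all spins are 1/2, and $(x\cdot\mathbf S)\circ(y\cdot\mathbf S)=x\cdot y/4$. Consider first a *non-planar ring*. Put $a=h_{j-1}$, $c=h_{j+1}$ and $D=[h_j,\cdot\,]$. Applying $D^2$ to $[a,c]=0$ gives

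$$
D[a,Dc]=\tfrac12[a,D^2c]+\tfrac12[c,D^2a].
$$

This says that $M\Theta_4=\frac12(LD_1-RD_2)\Theta_3$, since the terms dropped by the projections in $D_1$ and $D_2$ commute with $a$ and $c$ respectively. By (5), equation (7) reduces to the three-site equation of Theorem 3 in [13], here in the form

$$
\tfrac{k-1}2(D_1+D_2)\Theta_3+\big(F_1+(k-2)F_2+F_3\big)\Theta_3=\partial V,\qquad V\in\mathcal B_2.\tag{10}
$$

The first term is the identity on the middle site, while the others are traceless there. It must therefore vanish by itself. Define the cofactor matrix by $(\operatorname{cof}J)(x\times y)=Jx\times Jy$. Evaluating (3) on $\Theta_{[j-1,j+1]}=[h_{j-1},h_j]$ gives

$$
D_1\Theta_{[j-1,j+1]}=\tfrac12\mathbf S_{j-1}\cdot(\operatorname{cof}J_{j-1})J_j\,\mathbf S_{j+1},\qquad D_2\Theta_{[j-1,j+1]}=-\tfrac12\mathbf S_{j-1}\cdot J_{j-1}(\operatorname{cof}J_j)\,\mathbf S_{j+1}.
$$

Hence, for every $j$,

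$$
(\operatorname{cof}J_{j-1})\,J_j=J_{j-1}\operatorname{cof}J_j .\tag{11}
$$

The cofactor of a rank-two matrix has rank one, so (11) forbids adjacent bonds of different rank. Suppose all bonds have rank two. The range of the left side of (11) lies in $\ker J_{j-1}^T$, which is orthogonal to the range of the right side, so both sides vanish. The rows of $\operatorname{cof}J_{j-1}$ span $\ker J_{j-1}$, so $\ker J_{j-1}=\ker J_j^T$. Then every site is planar, contrary to assumption.

All $J_j$ are thus invertible, and (11) reads $(\det J_{j-1})J_jJ_j^T=(\det J_j)J_{j-1}^TJ_{j-1}$. Taking determinants gives the first condition in (A), and the second follows.

By the Jacobi identity, the rest of (10) is

$$
L\Big([(k-2)f_j+f_{j+1},h_j]-V_j\Big)+R\Big(-[f_{j-1}+(k-2)f_j,h_{j-1}]-V_{j-1}\Big)=0.
$$

This has the form (6) at a non-planar site. The two parentheses therefore equal $\lambda_jh_j$ and $\lambda_jh_{j-1}$ for some scalar $\lambda_j$. Eliminating $V_j$ between the equations at $j$ and $j+1$ gives

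$$
(k-1)(\hat b_jJ_j-J_j\hat b_{j+1})=(\lambda_j-\lambda_{j+1})J_j .
$$

Multiplying by $J_j^{-1}$ and taking the trace shows that $\lambda_j=\lambda_{j+1}$. This completes (A).

Now consider a *planar ring*. Label a spin component P if it lies in the plane of its site, and Z if it is normal. The $\Theta_l$ carry P at their ends and Z in between, so (3) gives $M\Theta_4=D_1\Theta_3=D_2\Theta_3=0$. Equation (7) and rule (5) leave

$$
\big(F_1+(k-2)F_2+F_3\big)\Theta_3=\partial V,\qquad V\in\mathcal B_2 .\tag{12}
$$

Let $g$ be the in-plane part of $b_j$, and $\phi=g\cdot\mathbf S_j$. The map $L$ turns a left end P into PZ and a left end Z into PP; the map $R$ is its mirror image. The ZZP component of (12) on $[j,j+2]$ and the PZZ component on $[j-2,j]$ give

$$
V_j^{ZP}=-[\phi,K_j],\qquad V_{j-1}^{PZ}=[\phi,K_{j-1}].
$$

The PPP component on $[j-1,j+1]$ is then

$$
(k-2)[\phi,[h_{j-1},K_j]]+[h_{j-1},[\phi,K_j]]-[h_j,[\phi,K_{j-1}]]=0 .
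$$

Contract the outer sites and set $m(x,y)=n_j\cdot(x\times\beta y)=n_j\cdot(\alpha x\times y)$, using (6). We get

$$
(k-2)\,m(x,y)\,g+m(g,y)\,x+m(x,g)\,y=0\qquad(x,y\in P_j).\tag{13}
$$

Suppose $g\neq0$. Taking $x=y=g$ gives $m(g,g)=0$. Taking only one of them equal to $g$ gives $m(g,y)=m(x,g)=0$. Then (13) gives $m=0$, so $K_j=0$, which is impossible. Thus $g=0$ at every site, which is (B). Necessity is proved.

We turn to sufficiency. Under (A), with real or complex couplings, the energy current $\sum_j[h_{j-1},h_j]$ is a charge of range three. Indeed, the total field term commutes with each $h_j$. In the commutator with $h$, the four-site terms cancel because $\partial Lh=0$, and the three-site terms cancel by (11). By (3), what remains on bond $j$ has the matrix

$$
\tfrac14\big(J_{j-1}^TJ_{j-1}-\operatorname{tr}J_{j-1}^TJ_{j-1}\big)J_j-\tfrac14J_j\big(J_{j+1}J_{j+1}^T-\operatorname{tr}J_{j+1}J_{j+1}^T\big),
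$$

and this vanishes by (A).

For real couplings, (A) says that the whole inhomogeneity is a twist. Let $\epsilon$ be the common sign of the determinants, and put $\Gamma_r=\epsilon(J_rJ_r^T)^{1/2}$. Polar decomposition and (A) give

$$
J_r=\Gamma_rO_r=O_r\Gamma_{r+1},\qquad O_r\in SO(3).
$$

The field condition and its transpose show that $\hat b_r$ commutes with $J_rJ_r^T$, hence with $\Gamma_r$. It follows that $b_r=O_rb_{r+1}$. In terms of $\mathbf S_r'=O_1\cdots O_{r-1}\mathbf S_r$, with $\Gamma=\Gamma_1$ and $b=b_1$,

$$
H=\sum_{r=1}^N\big(\mathbf S'_r\cdot\Gamma\mathbf S'_{r+1}+b\cdot\mathbf S'_r\big),\qquad \mathbf S'_{N+1}=W\mathbf S'_1,\qquad W=O_1\cdots O_N .\tag{14}
$$

Here $Wb=b$. Both $W$ and the rotations generated by $\hat b$ belong to the compact group $\mathcal G$ of rotations preserving $\Gamma$.

The infinite uniform XYZ chain with nonzero couplings, including XXZ and XXX, has a translation-invariant charge $\sum_r\rho_r$ of every range $k$ [14,15]. Its conservation law has the local form $\sum_i[h_i,\rho_r]=c_{r+1}-c_r$, an identity on $k+2$ sites. We showed above that its longest part is a multiple of $L^{k-2}h$, which is $\mathcal G$-invariant. Averaging $\rho_r$ and $c_r$ over $\mathcal G$ therefore preserves both the identity and the range. The averaged operators commute with the field and are periodic under $\mathbf S'_{r+N}=W\mathbf S'_r$. So they define a charge of (14) for every $k\le N/2$. It is unique modulo lower ranges because $K\propto h$.

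Under (B), rotate each $n_r$ to the $z$ axis and extend the chain periodically to the line. The Jordan–Wigner transformation [16] gives $H=i\sum A_{\mu\nu}\gamma_\mu\gamma_\nu$ in Majorana operators. The matrix $A$ is real, antisymmetric, $N$-periodic and block tridiagonal, with invertible $2\times2$ off-diagonal blocks. The quadratic form of $A^{2\ell-1}$ commutes with $H$ and is a periodic sum of local spin operators. Its range is exactly $2\ell$, because its outermost blocks are products of invertible ones. For $2\ell\le N/2$ it descends to the ring. This completes the classification.

We now return to the $q$-deformed bonds (1), with any $\Delta_r>0$ and any fields. The polar factors are Shekhtman's rotation $O_r$ and the matrix $\Gamma_r=\kappa_r[1+(\Delta_r-1)\mathbf d_r\mathbf d_r^T]$, which commutes with it. The first two conditions in (A) reduce to $\Gamma_{r-1}=\Gamma_r$. Hence *the ring has a higher charge if and only if $\kappa_r$ and $\Delta_r$ do not depend on $r$ and either*

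- *$\Delta\ne1$, all $\mathbf d_r=\pm\mathbf d$, and the field is uniform and parallel to $\mathbf d$; or*
- *$\Delta=1$ and $b_r=O_rb_{r+1}$ for all $r$.*

In both cases $W$ is a rotation through some angle $-\Phi$, about an axis along which $b$ points. Spreading this twist evenly over the bonds turns (14) into the homogeneous $GL_{pq}(2)$ chain of [7], with $p^N=e^{i\Phi}$, in a longitudinal field. The twisting construction thus exhausts the integrable rings of type (1).

For instance, a uniform field destroys the integrability of Moriya's ring unless it is parallel to $\mathbf d_r$ on every bond with $O_r\ne1$. For the alternating Moriya vectors used to model Cu benzoate, the criterion requires the staggered field left after the rotation to vanish. Otherwise the lattice model has no higher charges, although its low-energy sine-Gordon description [17] is integrable.

Finally, frustration is a spectral property of these rings. Set $b=0$ in (14), call the Hamiltonian $H_W$, and expand $\operatorname{Tr}H_W^N$ in words of bonds. If a word omits some bond, the twist can be moved onto that bond, so the trace of the word does not depend on $W$. Each of the other $N!$ words contains every bond once and has trace $2^{-N}\operatorname{tr}(\Gamma^NW)$. For the bonds (1) this gives

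$$
\operatorname{Tr}H_W^N-\operatorname{Tr}H_1^N=2^{1-N}N!\,\kappa^N(\cos\Phi-1).\tag{15}
$$

So *any* similarity transformation to the untwisted chain, on-site or not, requires $W=1$. For non-parallel Moriya vectors the ordered product $W$ cannot be replaced by the product of the scalars $p_r$, as was suggested in [7] for $q=1$. Two bonds with opposite angles and orthogonal axes generically give $\prod_rp_r=1$ but $W\ne1$.

In conclusion, one charge of range $3\le k\le N/2$ forces a ring (2) with exchange of rank at least two to be a twisted Baxter chain or a free-fermion chain. For anisotropic superexchange this gives the converse of the $GL_{pq}(2)$ construction, with arbitrary Moriya vectors and fields. Rank-one bonds, for which the extensions $L$ and $R$ are not injective, and quasi-local charges are not covered by this argument.

---

[1] I. Dzyaloshinsky, J. Phys. Chem. Solids **4**, 241 (1958).

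[2] T. Moriya, Phys. Rev. **120**, 91 (1960).

[3] T. A. Kaplan, Z. Phys. B **49**, 313 (1983).

[4] L. Shekhtman, O. Entin-Wohlman and A. Aharony, Phys. Rev. Lett. **69**, 836 (1992).

[5] J. H. H. Perk and H. W. Capel, Phys. Lett. A **58**, 115 (1976).

[6] F. C. Alcaraz and W. F. Wreszinski, J. Stat. Phys. **58**, 45 (1990).

[7] S. Grillo and H. Montani, *Q-Deformed Anisotropic Superexchange Interaction, Frustration and $GL_{pq}(2)$*, arXiv preprint (1998).

[8] N. Shiraishi, EPL **128**, 17002 (2019).

[9] M. Yamaguchi (Sanatani), Y. Chiba and N. Shiraishi, arXiv:2411.02162 and arXiv:2411.02163.

[10] A. Hokkyo, M. Yamaguchi (Sanatani) and Y. Chiba, arXiv:2411.04945; S. Sengoku and H. Watanabe, arXiv:2608.17548.

[11] M. de Leeuw, A. Pribytok and P. Ryan, J. Phys. A **52**, 505201 (2019).

[12] M. Sanatani, N. Shiraishi and F. Ishii, arXiv:2607.29660.

[13] A. Hokkyo, *Rigorous Test for Quantum Integrability and Nonintegrability*, arXiv:2501.18400.

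[14] M. P. Grabowski and P. Mathieu, Ann. Phys. **243**, 299 (1995).

[15] Y. Nozawa and K. Fukai, Phys. Rev. Lett. **125**, 090602 (2020).

[16] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[17] M. Oshikawa and I. Affleck, Phys. Rev. Lett. **79**, 2883 (1997).
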